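\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand*{\NN}{\mathbb{N}_0}
\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\zero}{\mathbf{0}}
\newcommand*{\op}{\mathord{\sharp}}
\newcommand*{\go}{\mathord{\diamond}}
\newcommand*{\rev}{\mathrm{rev}}
\newcommand*{\old}{\mathsf{old}}
\newcommand*{\new}{\mathsf{new}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[thm]{Algorithm}
\newtheorem{qst}[thm]{Question}

\title{Growth and identities of automatic monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An automatic monoid either contains a free submonoid of rank $2$ or has polynomial growth. For the patience sorting monoids, the plactic monoids and their relatives, polynomial growth comes with a non-trivial identity. This is shown to fail in general: an automatic monoid of polynomial growth is constructed that satisfies no non-trivial identity. It is also shown to be undecidable whether an automatic monoid of polynomial growth satisfies a non-trivial identity.

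In contrast, every cancellative subsemigroup of an automatic monoid of polynomial growth is shown to embed in a finitely generated virtually abelian group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Polynomial growth and identities are closely linked. A finitely generated group of polynomial growth is virtually nilpotent \cite{Gro81}, and so satisfies a non-trivial semigroup identity \cite{Mal53,NT63}. Grigorchuk extended this to cancellative semigroups \cite{Gri88}. Some hypothesis on the semigroup is needed, since Shneerson constructed a finitely generated semigroup of polynomial growth that satisfies no non-trivial identity \cite{Shn93}.

The monoids defined by insertion algorithms are far from cancellative, but they follow the pattern of groups. The Chinese, hypoplactic and sylvester monoids of finite rank have polynomial growth and satisfy identities \cite{JO11,CM18}. So do the plactic monoids of finite rank, by a theorem of Johnson and Kambites \cite{JK21}. The patience sorting monoids of Cain, Malheiro and Silva \cite{CMS19} show both sides of the pattern. In each finite rank greater than $1$, the left patience sorting monoid contains a free submonoid of rank $2$, whereas the right patience sorting monoid has polynomial growth and satisfies an identity.

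All of these monoids are automatic \cite{CGM15a,CGM15b,CMS19}, and an automatic monoid with no free submonoid of rank $2$ has polynomial growth. One is thus led to ask whether the results above, which were proved family by family, are instances of a Tits alternative: must an automatic monoid either contain a free submonoid of rank $2$ or satisfy a non-trivial identity? This paper answers the question.

Section~\ref{sec:growth} shows that the alternative holds in a strong form wherever there is cancellation. Every cancellative subsemigroup of an automatic monoid of polynomial growth embeds in a finitely generated virtually abelian group (Theorem~\ref{thm:cancellative}). The subsemigroup is not assumed to be automatic or finitely generated. The proof uses B\'ar\'any's description of automatic structures of polynomial growth \cite{Bar07,Blu25}.

In general the alternative is false. Sections~\ref{sec:stacks} and~\ref{sec:monoid} construct an automatic monoid of polynomial growth that satisfies no non-trivial identity (Theorem~\ref{thm:main}). The starting point is the familiar device of slowing growth by spacing out the letters of a word. This gives a Rees quotient of a free monoid with the same two properties as Shneerson's example, but its non-zero words do not form a regular language. We store these words in finitely many counters, and add generators that spell out the contents of the counters. The difficulty is that a regular language of representatives must also contain words spelling out values that store nothing, and multiplication has to remain associative on these. We achieve this by making the storage reversible, in the sense of Bennett \cite{Ben73} and Morita \cite{Mor96}.

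The construction preserves the existence of an identity as well as its absence. Section~\ref{sec:undecidable} uses this to prove that no algorithm decides whether an automatic monoid of polynomial growth satisfies a non-trivial identity (Theorem~\ref{thm:undecidable}). We do not settle the corresponding questions for biautomatic monoids or for monoids with finite complete presentations.

\section{Preliminaries and notation}

This section fixes terminology. For background on automatic monoids, see \cite{CRRT01}.

\subsection{Words, growth and identities}

The empty word is denoted by $\varepsilon$, the length of a word $v$ by $|v|$, and its reversal by $v^{\rev}$. Suppose that a non-empty language $F\subseteq B^*$ contains all factors of its words. The \emph{Rees quotient} $S(F)$ is the monoid $F\cup\{\bot\}$, with zero $\bot$, in which the product of $u,v\in F$ is $uv$ if $uv\in F$ and is $\bot$ otherwise.

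A finitely generated monoid has \emph{polynomial growth} if the number of elements represented by words of length at most $N$ is bounded by a polynomial in $N$. Such a monoid has no free subsemigroup of rank $2$.

An identity $U=V$ is \emph{non-trivial} if the words $U$ and $V$ are distinct, and \emph{balanced} if each variable occurs equally often on both sides. A monoid satisfying a non-trivial identity $U=V$ also satisfies a non-trivial balanced identity in two variables. Indeed, one can pass to $UzV=VzU$, where $z$ is a new variable, and then replace the $i$-th variable by $x^iy$ for each $i$. Both variables occur on each side of the result.

\subsection{Automatic monoids}

A relation on $A^*$ is \emph{synchronous} if it is recognized by a finite automaton that reads the two words in parallel, the shorter being padded on the right. A rational relation in which the lengths of related words differ by a bounded amount is synchronous \cite[Corollary~2.5]{FS93}.

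Let $A$ be a finite generating set of a monoid $M$, and let $L\subseteq A^*$ be a regular language mapping onto $M$. The pair $(A,L)$ is an \emph{automatic structure} for $M$ if
\[
L_\alpha=\{(u,v)\in L\times L : u\alpha=v \text{ in } M\}
\]
is synchronous for every $\alpha\in A\cup\{\varepsilon\}$. It has \emph{uniqueness} if $L$ maps bijectively onto $M$. A monoid is \emph{automatic} if it has an automatic structure. It then has one with uniqueness, obtained by keeping only the shortlex-least representative in $L$ of each element.

\subsection{Counter maps}

Let $\NN=\{0,1,2,\ldots\}$. The coordinates of a vector in $\NN^d$ are called \emph{counters}, and $\zero$ is the zero vector. A \emph{box} in $\NN^d$ is a product of $d$ sets, each of the form $\{k\}$ or $\{k,k+1,\ldots\}$. Finite unions of boxes are closed under Boolean operations.

A \emph{counter map} is a partial map from $\NN^d$ to itself whose domain is a finite disjoint union of boxes, on each of which the map is a translation. In other words, it compares the counters with constants and, depending on the outcome, adds constants to them. Compositions and direct products of counter maps are counter maps, and so is the inverse of an injective counter map.

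\section{Growth and cancellative subsemigroups}
\label{sec:growth}

\subsection{Growth of automatic monoids}

The following dichotomy is a routine consequence of the one for regular languages.

\begin{prop}\label{prop:dichotomy}
An automatic monoid either contains a free submonoid of rank $2$ or has polynomial growth.
\end{prop}

\begin{proof}
Let $(A,L)$ be an automatic structure with uniqueness. Either $L$ has polynomially many words of length at most $N$, or it contains a set $p\{u,v\}^*q$ with $u\neq v$ and $|u|=|v|$; see \cite{SYZS92}. In the second case $u$ and $v$ generate a free submonoid of rank $2$, by uniqueness.

Consider the first case. Each $L_\alpha$ is the graph of a function, so by pumping there is a constant $C$ such that $|v|\leq |u|+C$ whenever $(u,v)\in L_\alpha$. Hence a product of $N$ generators has a representative of length $O(N)$ in $L$, and the growth is polynomial.
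\end{proof}

\subsection{Cancellative subsemigroups}

Let $M$ be an automatic monoid of polynomial growth, and let $(A,L)$ be an automatic structure with uniqueness. Then $L$ has polynomially many words of length at most $N$. We use the following result of B\'ar\'any \cite{Bar07}, in the form given in \cite[Theorem~3.2]{Blu25}: a structure whose domain is such a regular language, and which has finitely many relations, all synchronous, is first-order interpretable in $(\NN,<)$.

Apply this to $L$ with the relations $L_\alpha$, and represent each element by the lexicographically least tuple that interprets it. This identifies $M$ with a definable subset of some $\NN^d$, in such a way that right multiplication by each element of $M$ is a definable function.

For $x\in\NN^d$ put $x_0=0$, and identify $x$ with the array of differences $(x_i-x_j)_{0\leq i,j\leq d}$. This array is a point of the countable compact metrizable space
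\[
\Omega=(\ZZ\cup\{-\infty,+\infty\})^{(d+1)^2}.
\]
Let $\overline M$ be the closure of $M$ in $\Omega$.

\begin{lem}\label{lem:local}
For each $s\in M$ there is a finite partition of $\Omega$ into clopen sets, on each of which right multiplication by $s$ has the form
\begin{equation}\label{eq:local}
x\mapsto (x_{\varphi(1)}+c_1,\ldots,x_{\varphi(d)}+c_d),
\end{equation}
with $\varphi(i)\in\{0,\ldots,d\}$ and $c_i\in\ZZ$. Consequently, right multiplication extends to an action of $M$ on $\overline M$ by continuous maps.
\end{lem}

\begin{proof}
The structure $(\NN,<)$ has quantifier elimination once zero and the successor function are named \cite[Section~3.2]{End01}. So for each definable set there is a $k$ such that membership depends only on the differences $x_i-x_j$, where we do not distinguish between values greater than $k$, nor between values less than $-k$. In particular, a definable subset of $\NN^d$ is the intersection of $\NN^d$ with a clopen subset of $\Omega$.

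Take such a $k$ for the graph of one coordinate of right multiplication by $s$. The value of this coordinate at $x$ lies within $k+1$ of one of $x_0,\ldots,x_d$, since otherwise it could be increased by $1$ without leaving the graph. So it equals $x_j+c$ for one of finitely many pairs $(j,c)$, and the set where a given pair works is definable. This proves the first assertion.

Put $\varphi(0)=0$ and $c_0=0$. The map \eqref{eq:local} extends continuously by the formula
\begin{equation}\label{eq:extension}
(p_{ij})\mapsto (p_{\varphi(i)\varphi(j)}+c_i-c_j).
\end{equation}
The extensions form an action because $M$ is dense in $\overline M$.
\end{proof}

\begin{thm}\label{thm:cancellative}
Every cancellative subsemigroup of an automatic monoid of polynomial growth embeds in a finitely generated virtually abelian group. In particular, it satisfies $x^ny^n=y^nx^n$ for some $n\geq1$.
\end{thm}

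\begin{proof}
Let $S$ be a cancellative subsemigroup of $M$. Its closure in $\Omega$ is $S$-invariant, and so contains a minimal non-empty closed $S$-invariant set $Y$. Being countable and compact, $Y$ has an isolated point $p$. Put
\[
T=\{t\in S: pt=p\}.
\]
For each $q\in Y$, the set $qS$ is dense in $Y$ by minimality, and hence contains $p$. Thus the open sets $\{q\in Y: qk=p\}$, for $k\in S$, cover $Y$. Let $K\subseteq S$ index a finite subcover. Taking $q=ps$, we see that for every $s\in S$ there is a $k\in K$ with $sk\in T$.

Let $t\in T$, and write right multiplication by $t$ in the form \eqref{eq:local} near $p$. Call the indices $i$ and $j$ equivalent if $p_{ij}$ is finite. The classes form a finite chain, ordered by the signs of the infinite entries of $p$. Since \eqref{eq:extension} fixes $p$, the map $\varphi$ induces a strictly increasing map of this chain to itself, which must be the identity. So every $p_{\varphi(i)i}$ is finite, and $x_{\varphi(i)}-x_i$ is constant near $p$. Therefore right multiplication by $t$ is, on the elements of $M$ near $p$, translation by a vector $\delta(t)\in\ZZ^d$.

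Every neighbourhood of $p$ contains an element of $S$, so $\delta(t)$ is well defined. The elements of $T$ act continuously and fix $p$, so $\delta(tt')=\delta(t)+\delta(t')$. If $\delta(t)=\delta(t')$, then $st=st'$ for some $s\in S$, and so $t=t'$. Hence $T$ embeds in $\ZZ^d$.

Any two principal right ideals of $S$ meet, as otherwise their generators would generate a free subsemigroup of rank $2$. By Ore's theorem \cite[Section~1.10]{CP61}, $S$ embeds in a group $G$ that it generates. The subgroup $H$ generated by $T$ is isomorphic to a subgroup of $\ZZ^d$. Since $S\subseteq HK^{-1}$, the set of cosets $\{Hs:s\in S\}$ is finite. Each element of $S$ maps this set injectively into itself, and thus permutes it. So the set is $G$-invariant, and $H$ has finite index in $G$.

For the last assertion, let $n$ be the index of a normal abelian subgroup of finite index in $G$.
\end{proof}

Finitely generated virtually abelian groups are automatic \cite[Chapter~4]{ECH92} and have polynomial growth. This gives the following characterization.

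\begin{cor}
A group embeds in an automatic monoid of polynomial growth if and only if it is finitely generated and virtually abelian.
\end{cor}

\section{Counter stacks}
\label{sec:stacks}

\subsection{Stacks and their languages}

Let $B$ be a finite alphabet and let $d\geq1$. Suppose that each $\beta\in B$ acts on $\NN^d$ by a counter map $x\mapsto x\cdot\beta$, and extend this to a partial action of $B^*$. We call this action a \emph{counter stack} if the following conditions hold.
\begin{itemize}
\item[(S1)] If $x\cdot\beta=x'\cdot\beta'$ with $\beta,\beta'\in B$, then $x=x'$ and $\beta=\beta'$. Furthermore, $x\cdot\beta$ is never $\zero$.
\item[(S2)] If $v\in B^*$ and $x\cdot v$ is defined for some $x\in\NN^d$, then $\zero\cdot v$ and $\zero\cdot v^{\rev}$ are defined.
\end{itemize}
Passing from $x$ to $x\cdot\beta$ is called \emph{pushing} $\beta$. By (S1), a push can be undone without knowing the letter in advance; this is called \emph{popping}. Notice that both conditions concern all vectors, including those that cannot be reached from $\zero$.

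The \emph{language} of the stack is
\[
F=\{v\in B^*:\zero\cdot v\text{ is defined}\}.
\]
By (S2), it is closed under factors and under reversal.

\subsection{A stack for sparse words}

Take $B=\{o,a,b\}$, and call $a$ and $b$ \emph{markers}. Let $F_0$ consist of the powers of $o$ together with the words
\begin{equation}\label{eq:sparse}
o^i\,\sigma_1\,o^{N-1}\,\sigma_2\,o^{N-1}\cdots o^{N-1}\,\sigma_m\,o^j,
\end{equation}
where $i,j\geq0$, $m\geq1$, the $\sigma_k$ are markers, and $N\geq 2^{m-1}$. This language is closed under factors and reversal.

\begin{lem}\label{lem:noidentity}
The monoid $S(F_0)$ satisfies no non-trivial identity.
\end{lem}

\begin{proof}
Let $U$ and $V$ be distinct words in $x$ and $y$ of length at most $m$, and let $N=2^m$. Substituting $ao^{N-1}$ for $x$ and $bo^{N-1}$ for $y$ gives distinct words of $F_0$.
\end{proof}

The stack for $F_0$ records the markers in binary, and uses the time between two markers to double the stored numbers. It has ten counters: $i$, $j$, $h$, $p$ and two triples. When $p=0$ the first triple is called $\new$ and the second $\old$, and when $p=1$ the names are exchanged. We write $\old=(\lambda,\mu,\nu)$ and $\new=(\lambda',\mu',\nu')$.

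\begin{algorithm}[Pushing a letter]\label{alg:push}
~\par\nobreak
\textit{Input:} A vector $x\in\NN^{10}$ and a letter $\beta\in B$.

\textit{Output:} The vector $x\cdot\beta$, if it is defined.

\textit{Method:} Every rule except (7) requires $j=0$ and $p\leq1$. Every rule except (5) and (7) requires $h=0$. For $\beta=o$ the rules are as follows.
\begin{enumerate}
\item If $\old=\new=\zero$, add $1$ to $i$.
\item If $\old=\zero$ and $\lambda'+\mu'=1$, add $1$ to $\nu'$.
\item If $\lambda,\nu\geq1$, $\mu'\leq1$ and $\nu'=0$, subtract $1$ from $\lambda$ and $\nu$, add $2$ to $\lambda'$, and set $h=1$.
\item If $\lambda=0$, $\mu,\nu\geq1$ and $\nu'=0$, subtract $1$ from $\mu$ and $\nu$, add $2$ to $\mu'$, and set $h=1$.
\item If $h=1$, $\lambda'+\mu'\geq2$ and $\nu'=0$, set $h=0$.
\item If $\lambda=\mu=0$, $\nu\geq1$ and $\lambda'+\mu'\geq2$, subtract $1$ from $\nu$ and add $1$ to $\nu'$.
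\item If none of (1)--(6) applies, add $1$ to $j$.
\end{enumerate}
For a marker $\beta$, put $\epsilon_a=(1,0,0)$ and $\epsilon_b=(0,1,0)$. The rules are as follows, and $x\cdot\beta$ is undefined if neither applies.
\begin{enumerate}
\setcounter{enumi}{7}
\item If $\old=\new=\zero$, set $\new=\epsilon_\beta$.
\item If $\old=\zero$, $\lambda'+\mu'\geq1$ and $\nu'\geq1$, subtract $1$ from $\nu'$, replace $p$ by $1-p$, and set the triple now called $\new$ to $\epsilon_\beta$.
\end{enumerate}
\end{algorithm}

For example, pushing $aooo$ onto $\zero$ gives $\new=(1,0,3)$. A letter $b$ then gives $\old=(1,0,2)$ and $\new=(0,1,0)$. Three more letters $o$ use rules (3), (5) and (6), leaving $\old=\zero$ and $\new=(2,1,1)$. A third marker can now be pushed.

\begin{prop}\label{prop:stack}
Algorithm~\ref{alg:push} defines a counter stack with language $F_0$.
\end{prop}

\begin{proof}
The conditions of the rules for each letter are mutually exclusive. For a fixed letter and a fixed value of $p$, each rule is a translation. So each letter acts by a counter map.

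To prove (S1), we recover the rule from the output. If $j>0$, it was (7). If $j=0$ and $h=1$, it was (3) or (4), according as $\mu'\leq1$ or $\mu'\geq2$. If $j=h=0$, it is given by the following table.
\[
\begin{array}{c|ccc}
 & \lambda'+\mu'=0 & \lambda'+\mu'=1 & \lambda'+\mu'\geq2\\ \hline
\nu'=0 & (1) & (8)\text{ or }(9) & (5)\\
\nu'>0 & & (2) & (6)
\end{array}
\]
Rule (8) leaves $\old=\zero$ and rule (9) does not, and in both cases $\new$ identifies the marker. So the output determines the letter and the input. No output is $\zero$.

Now suppose that $x\cdot v$ is defined for some $x$. We show that $v\in F_0$. We may assume that $v$ has $m\geq2$ markers. Call the run of letters $o$ between two consecutive markers a \emph{gap}. Rule (7) is never used in a gap, since $j$ never decreases and a marker requires $j=0$. After the first marker we always have $\new\neq\zero$, so every later marker uses rule (9).

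If a gap follows a use of rule (8), each of its letters adds $1$ to $\nu'$. Suppose instead that it follows a use of rule (9), with marker $\beta$, which leaves $\old=(\lambda,\mu,\nu)$. Then $\lambda+\mu\geq1$. In the gap, the pair of rules (3), (5) is used $\lambda$ times, then the pair (4), (5) is used $\mu$ times, and then (6) is used until $\old=\zero$. So the next marker can be pushed if and only if $\nu>\lambda+\mu$ and the gap has length $\lambda+\mu+\nu$. At that moment
\begin{equation}\label{eq:double}
\new=\epsilon_\beta+(2\lambda,\,2\mu,\,\nu-\lambda-\mu).
\end{equation}

At the end of the $k$-th gap, put $N_k=\lambda'+\mu'+\nu'$ and $s_k=\lambda'+\mu'$. In both cases above, this gap has length $N_k-1$. By rule (9) and \eqref{eq:double}, we have $N_{k+1}=N_k$ and $s_{k+1}=2s_k+1$. Thus all gaps have the same length $N-1$, and $s_k\geq 2^k-1$. The last marker requires $N-s_{m-1}\geq1$, whence $N\geq 2^{m-1}$. So $v\in F_0$.

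Conversely, push a word \eqref{eq:sparse} onto $\zero$. Its first marker uses rule (8). The same calculation gives $s_k=2^k-1<N$ for $1\leq k\leq m-1$, so every marker can be pushed. The letter $o$ can always be pushed. Hence $\zero\cdot v$ is defined for all $v\in F_0$. Since $F_0$ is closed under reversal, (S2) follows.
\end{proof}

\section{The monoid of a counter stack}
\label{sec:monoid}

Throughout this section, fix a counter stack on $\NN^d$ with alphabet $B$ and language $F$. We embed $S(F)$ in an automatic monoid, which is defined by an insertion algorithm.

\subsection{Canonical words and insertion}

Let
\[
A=\{\op,\ e_1,\ldots,e_d,\ c_1,\ldots,c_d,\ \go,\ t\}.
\]
A word over $A$ is \emph{admissible} if every two consecutive letters in it are allowed by the following table.
\[
\begin{array}{c|ccc}
\text{letter} & \op\text{ or }e_i & c_i & \go\text{ or }t\\ \hline
\text{next letter} & e_j,\ c_j\text{ or }\go & c_j\text{ or }\go & t\text{ or }\op
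\end{array}
\]
For $x\in\NN^d$ and $n\in\NN$, write
\[
c^x=c_1^{x_1}\cdots c_d^{x_d},\qquad e^x=e_1^{x_1}\cdots e_d^{x_d},\qquad [x,n]=\op\, c^x\go\, t^n.
\]
A \emph{head} is a word of the form $e^zc^y$, $e^zc^y\go\, t^k$ or $t^k$, possibly empty. A \emph{canonical word} is an admissible word of one of the following types, where $s$ is a head:
\begin{itemize}
\item[(I)] $s$;
\item[(II)] $s\,\op\, c^x$ or $s\,[x,n]$;
\item[(III)] $s\,[x,n]\,\op\, e^zc^y$ or $s\,[x,n]\,\op\, e^zc^y\go$.
\end{itemize}
The type is determined by the number of letters $\op$. Let $L$ be the set of canonical words. It is closed under taking prefixes.

A word of type (III) holds three stacks $x$, $y$ and $z$. Inserting letters $t$ will move the contents of $y$ onto $z$, and then the contents of $z$ onto $x$. The two reversals cancel, so the word stored in $y$ is appended to the word stored in $x$. The exponent $n$ supplies the letters $t$ that will be needed when $x$ is in its turn appended to another stack.

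\begin{algorithm}[Right insertion]\label{alg:insert}
~\par\nobreak
\textit{Input:} A canonical word $w$ and a letter $\alpha\in A$.

\textit{Output:} An element $w\leftarrow\alpha$ of $L\cup\{\bot\}$.

\textit{Method:}
\begin{enumerate}
\item If $w\alpha$ is not admissible, output $\bot$.
\item If $w\alpha$ is canonical, or becomes so on sorting its final run of letters $e_i$ or of letters $c_i$, output this canonical word.
\item If $w=s\,\op$ for a head $s$, and $\alpha=e_i$, output $s\,[\zero,0]\,\op\, e_i$.
\end{enumerate}
In all remaining cases, $w=s\,[x,n]\,\op\, e^zc^y\go$ and $\alpha\in\{\op,t\}$.
\begin{enumerate}
\setcounter{enumi}{3}
\item If $\alpha=\op$ and $y=z=\zero$, output $s\,[x,n]\,\op$.
\item If $\alpha=t$, $y=y'\cdot\beta$ with $\beta\in B$, and $z\cdot\beta$ is defined, output $s\,[x,n]\,\op\, e^{z\cdot\beta}c^{y'}\go$.
\item If $\alpha=t$, $y=\zero$, $z=z'\cdot\beta$ with $\beta\in B$, and $x\cdot\beta$ is defined, output $s\,[x\cdot\beta,n+2]\,\op\, e^{z'}\go$.
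\item Otherwise, output $\bot$.
\end{enumerate}
\end{algorithm}

By (S1), steps (5) and (6) are unambiguous and mutually exclusive. Put $\bot\leftarrow\alpha=\bot$, and insert words letter by letter. Each word over $A$ then induces a transformation of $L\cup\{\bot\}$. We regard $\bot$ as inducing the constant map with value $\bot$, and write $u\equiv v$ when $u$ and $v$ induce the same transformation. The \emph{monoid of the stack} is the monoid $M$ of these transformations.

Call a canonical word \emph{settled} if it has the form $s\,[x,n]\,\op$.

\begin{lem}\label{lem:basic}
The following hold.
\begin{enumerate}
\item If $R\in A^*$ is not admissible, then $R\equiv\bot$.
\item For all $i$ and $j$, we have $e_ie_j\equiv e_je_i$ and $c_ic_j\equiv c_jc_i$.
\item Let $u\in L$, and let $R\in A^*$ end in $\op$. Then $u\leftarrow R$ is $\bot$, is settled, or is $s\,\op$ for a head $s$. The last case does not occur if $R$ contains $\op$ more than once.
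\end{enumerate}
\end{lem}

\begin{proof}
If $u\leftarrow\alpha\neq\bot$, its last letter has the same allowed successors as $\alpha$. This proves (1). For (2), whether the insertion of $e_i$ gives $\bot$ does not depend on $i$. When it does not, inserting $e_ie_j$ adds the $i$-th and $j$-th unit vectors to the same exponent vector, so the order is immaterial. The same applies to the letters $c_i$. For (3), a result other than $\bot$ is a canonical word ending in $\op$. No insertion with a result other than $\bot$ lowers the type, and inserting $\op$ raises the type unless it is already (III).
\end{proof}

Say that a word $R\in A^*$ \emph{appends} $v\in B^*$ if, for every settled word $s\,[x_0,n_0]\,\op$,
\[
s\,[x_0,n_0]\,\op\leftarrow R=
\begin{cases}
s\,[x_0\cdot v,\,n_0+2|v|]\,\op &\text{if $x_0\cdot v$ is defined,}\\
\bot&\text{otherwise.}
\end{cases}
\]
Say that $R$ \emph{fails} if it sends every settled word to $\bot$.

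\begin{lem}\label{lem:transfer}
The following hold.
\begin{enumerate}
\item Every word ending in $\op$ either fails or appends some $v\in B^*$.
\item If $(x,n)=(\zero\cdot v,2|v|)$ for some $v\in F$, then $c^x\go\, t^n\op$ appends $v$. For all other pairs $(x,n)$ it fails.
\end{enumerate}
\end{lem}

\begin{proof}
Starting from a settled word, every result other than $\bot$ has type (III). The part after the second $\op$ changes in a way that does not depend on the part before it. The earlier part matters only in step (6), which attempts to push a letter onto the first stack and adds $2$ to the exponent of $t$. If the changes to the later part lead to $\bot$, the word fails. Otherwise it appends the sequence of letters that step (6) attempts to push. This proves (1).

For (2), after $c^x\go$ has been inserted we have $y=x$ and $z=\zero$. Suppose that $x=\zero\cdot v$ and $n=2|v|$. The first $|v|$ letters $t$ pop the letters of $v$ from $y$, last letter first, and push them onto $z$. These pushes are defined by (S2), and leave $y=\zero$ and $z=\zero\cdot v^{\rev}$. The other $|v|$ letters $t$ pop the letters of $v$ from $z$, first letter first, and attempt to push them onto the first stack. If they succeed, then $y=z=\zero$ and step (4) applies. So the word appends $v$.

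Conversely, suppose that the word does not fail. The final $\op$ requires $y=z=\zero$. Hence repeated popping takes $x$ to $\zero$, and so $x=\zero\cdot v$ for some $v\in F$. The process is then the one just described, and $y=z=\zero$ holds only after exactly $2|v|$ letters $t$.
\end{proof}

The next result says that the effect of a word on $\varepsilon$ determines its effect on every canonical word. This is where the reversibility of the stack is essential.

\begin{prop}\label{prop:key}
For all $w\in L$ and $\alpha\in A$, we have $w\alpha\equiv(w\leftarrow\alpha)$. Consequently, $L\cup\{\bot\}$ maps bijectively onto $M$.
\end{prop}

\begin{proof}
If step (1) or step (2) of Algorithm~\ref{alg:insert} applies, use the corresponding part of Lemma~\ref{lem:basic}. For step (3) we must show that $s\,\op\, e_i\equiv s\,\op\,\go\,\op\, e_i$. The words $e_i$ and $\go\,\op\, e_i$ both send a canonical word $s'\op$, with $s'$ a head, to $s'[\zero,0]\,\op\, e_i$. They both send a settled word $u$ to $ue_i$. By Lemma~\ref{lem:basic}(3), this is enough.

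Now let $w=s\,[x,n]\,\op\, e^zc^y\go$ and $\alpha\in\{\op,t\}$, and let $u\in L$. By Lemma~\ref{lem:basic}(3), $u\leftarrow s\,[x,n]\,\op$ is $\bot$ or is a settled word $u'$. In the latter case, $u\leftarrow w=u'e^zc^y\go$. Unless
\begin{equation}\label{eq:hard}
\alpha=t,\qquad y=\zero,\qquad z=z'\cdot\beta\text{ for some $z'$ and some $\beta\in B$,}
\end{equation}
the insertion of $\alpha$ neither inspects nor changes the part up to the second $\op$. It therefore has the same effect on $u'e^zc^y\go$ as on $w$, and $w\alpha\equiv(w\leftarrow\alpha)$ follows.

Assume \eqref{eq:hard}, and put $w'=w\leftarrow t$. Thus
\[
w'=s\,[x\cdot\beta,n+2]\,\op\, e^{z'}\go
\]
if $x\cdot\beta$ is defined, and $w'=\bot$ otherwise. We compare the images of $u$ under $wt$ and $w'$. If $u\leftarrow s\,\op=\bot$, both are $\bot$. If $u\leftarrow s\,\op=s'\op$ for a head $s'$, both are obtained from $w'$ by replacing $s$ by $s'$, or both are $\bot$ if $w'=\bot$.

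The remaining case is that $u\leftarrow s\,\op$ is a settled word $s'[x_0,n_0]\,\op$. By Lemma~\ref{lem:transfer}(2), the image of $u$ under $wt$ differs from $\bot$ exactly when there is a word $v$ such that
\begin{equation}\label{eq:left}
(x,n)=(\zero\cdot v,2|v|)\quad\text{and}\quad x_0\cdot v\beta\text{ is defined.}
\end{equation}
Its image under $w'$ differs from $\bot$ exactly when $x\cdot\beta$ is defined and there is a word $v'$ such that
\begin{equation}\label{eq:right}
(x\cdot\beta,n+2)=(\zero\cdot v',2|v'|)\quad\text{and}\quad x_0\cdot v'\text{ is defined.}
\end{equation}
If \eqref{eq:left} holds, then $x\cdot\beta=\zero\cdot v\beta$ is defined by (S2), and \eqref{eq:right} holds with $v'=v\beta$. If \eqref{eq:right} holds, then $v'$ is non-empty. By (S1), it is $v\beta$ for a word $v$ with $x=\zero\cdot v$, and so \eqref{eq:left} holds. When these conditions hold, both images are
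\[
s'[x_0\cdot v\beta,\,n_0+n+2]\,\op\, e^{z'}\go.
\]
This proves the first assertion.

By induction on length, $R\equiv(\varepsilon\leftarrow R)$ for every $R\in A^*$. So $L\cup\{\bot\}$ maps onto $M$. As $L$ is closed under prefixes, step (2) gives $\varepsilon\leftarrow w=w$ for every $w\in L$. Hence the map is injective.
\end{proof}

\subsection{Automaticity and growth}

We now treat $\bot$ as an extra generator, representing the zero of $M$.

\begin{prop}\label{prop:automatic}
The pair $(A\cup\{\bot\},L\cup\{\bot\})$ is an automatic structure with uniqueness for $M$, which can be computed from the stack. The monoid $M$ has polynomial growth.
\end{prop}

\begin{proof}
Put $D=5d+7$, and let $a_1\cdots a_D$ be the word
\[
e_1\cdots e_d\,c_1\cdots c_d\,\go\, t\ \ \op\, c_1\cdots c_d\,\go\, t\ \ \op\, e_1\cdots e_d\,c_1\cdots c_d\,\go.
\]
Write each canonical word as $a_1^{k_1}\cdots a_D^{k_D}$, using the first of the three groups of letters for its head, and the other two for the parts beginning at its first and second $\op$. The resulting exponent vectors form a finite union of boxes, so $L$ is regular.

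Pushing and popping a letter are counter maps. So by inspection of Algorithm~\ref{alg:insert}, each $\alpha\in A$ acts on exponent vectors by a counter map, undefined where the output is $\bot$. Consider a box on which this map is translation by $\delta$. The corresponding pairs $(w,w\leftarrow\alpha)$ form a concatenation of $D$ relations, the $i$-th of which has the form
\[
\{(a_i^{k},a_i^{k+\delta_i})\}\qquad\text{or}\qquad\{(a_i^{k},a_i^{k+\delta_i})\}\{(a_i,a_i)\}^*.
\]
This is a rational relation with constant difference of lengths, so it is synchronous. The remaining pairs for $\alpha$ form a set $K\times\{\bot\}$ with $K$ regular, which is also synchronous. The same is true of the relation for the generator $\bot$. By Proposition~\ref{prop:key}, these are the right multiplication relations of $M$, and the relation for $\varepsilon$ is equality. All the constructions are effective.

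Each insertion changes the exponents by a bounded amount. So words of length at most $N$ represent $O(N^D)$ elements.
\end{proof}

\subsection{Identities}

\begin{prop}\label{prop:identities}
The monoid $S(F)$ embeds in $M$ as a subsemigroup. Moreover, $M$ satisfies a non-trivial identity if and only if $S(F)$ does.
\end{prop}

\begin{proof}
Put $\theta(\bot)=\bot$ and $\theta(v)=[\zero\cdot v,2|v|]\,\op\,\go$ for $v\in F$. These are distinct elements of $L\cup\{\bot\}$, by (S1). Let $v,v'\in F$. Inserting the first letter of $\theta(v')$ into $\theta(v)$ gives the settled word $[\zero\cdot v,2|v|]\,\op$. By Lemma~\ref{lem:transfer}(2), inserting the rest gives $\theta(vv')$ if $vv'\in F$, and $\bot$ otherwise. So $\theta$ is an embedding. In particular, if $M$ satisfies a non-trivial identity then so does $S(F)$.

Conversely, suppose that $S(F)$ satisfies a non-trivial balanced identity $U(x,y)=V(x,y)$. We show that $M$ satisfies
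\begin{equation}\label{eq:lift}
U(xyxyx,\,xyxyy)\,xyxy=V(xyxyx,\,xyxyy)\,xyxy,
\end{equation}
which is again non-trivial and balanced. Substitute words $X,Y\in A^*$ for the variables, and put $P=XYXY$. If $P$ is not admissible, both sides are zero. If $P$ is admissible and does not contain $\op$, then $XY$ consists only of letters $e_i$, only of letters $c_i$, or only of letters $t$. In that case $X$ and $Y$ commute in $M$, and \eqref{eq:lift} holds.

Otherwise $P$ contains $\op$ at least twice. Write $P=P_0P_1$, where $P_0$ ends at the last $\op$, and put $R=P_1XP_0$ and $R'=P_1YP_0$. The two sides of \eqref{eq:lift} become
\[
P_0\,U(R,R')\,P_1\qquad\text{and}\qquad P_0\,V(R,R')\,P_1.
\]
By Lemma~\ref{lem:basic}(3), it suffices to show that $U(R,R')$ and $V(R,R')$ agree on settled words. We apply Lemma~\ref{lem:transfer}(1). If $R$ or $R'$ fails, then both $U(R,R')$ and $V(R,R')$ fail. Otherwise $R$ and $R'$ append words $v$ and $v'$, and the two products append $U(v,v')$ and $V(v,v')$. Since $S(F)$ satisfies $U=V$, these are either the same word or both outside $F$. In the second case both products fail, by (S2).
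\end{proof}

Apply Propositions~\ref{prop:automatic} and~\ref{prop:identities} to the stack of Proposition~\ref{prop:stack}. In view of Lemma~\ref{lem:noidentity}, we obtain the main result.

\begin{thm}\label{thm:main}
There is an automatic monoid of polynomial growth that satisfies no non-trivial identity. It has an automatic structure with uniqueness whose language is closed under prefixes.
\end{thm}

This monoid has no free subsemigroup of rank $2$, and by Theorem~\ref{thm:cancellative} each of its cancellative subsemigroups satisfies a non-trivial identity.

\section{Undecidability}
\label{sec:undecidable}

\subsection{Injective counter maps}

Say that a counter map $f$ \emph{halts} if $f^n(\zero)$ is undefined for some $n$. One step of a Minsky machine is a counter map, once the number of the current instruction is stored in a counter. So it is undecidable whether a counter map halts \cite[Chapter~14]{Min67}. The following lemma is essentially due to Morita \cite{Mor96}, and uses Bennett's idea of recording the history of a computation \cite{Ben73}. We include the short proof.

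\begin{lem}\label{lem:reversible}
It is undecidable whether an injective counter map halts.
\end{lem}

\begin{proof}
Let $f$ be a counter map, given by translations on disjoint boxes $X_1,\ldots,X_K$. To its vector of counters $\xi$, add three counters $q$, $H$ and $H'$. Define $g$ by the following rules.
\begin{enumerate}
\item If $q=0$, $H'=0$ and $\xi\in X_k$, replace $\xi$ by $f(\xi)$ and set $H'=k$ and $q=1$.
\item If $q=1$ and $H,H'>0$, subtract $1$ from $H$ and add $K$ to $H'$.
\item If $q=1$, $H=0$ and $H'>0$, subtract $1$ from $H'$ and set $H=1$ and $q=0$.
\item If $q=0$ and $H,H'>0$, subtract $1$ from $H'$ and add $1$ to $H$.
\end{enumerate}
An output with $q=1$ comes from rule (1) with $k=H'$ if $H'\leq K$, and from rule (2) otherwise. An output with $q=0$ comes from rule (3) if $H=1$, and from rule (4) otherwise. So $g$ is injective. After each use of rule (1), finitely many uses of the other rules restore $q=H'=0$ without changing $\xi$. Hence $g$ halts if and only if $f$ does.
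\end{proof}

\subsection{The existence of an identity}

Given an injective counter map $g$, let $F_g$ consist of the words of $F_0$ with at most two markers, together with the words \eqref{eq:sparse} of $F_0$ for which $g^{N-1}(\zero)$ is defined.

\begin{lem}\label{lem:gstack}
A counter stack with language $F_g$ can be computed from $g$.
\end{lem}

\begin{proof}
Add a vector of counters $\xi$, on which $g$ acts, to the ten counters of Algorithm~\ref{alg:push}, and make three changes.
\begin{itemize}
\item Rules (3)--(6) also replace $\xi$ by $g(\xi)$ if $p=1$, and by $g^{-1}(\xi)$ if $p=0$. They apply only when this value is defined. As before, rule (7) covers all cases not covered by (1)--(6).
\item Rule (8) also requires $p=0$.
\item When $p=0$, rule (9) also requires $\xi=\zero$.
\end{itemize}
The output still determines the rule and the letter. Since $g$ is injective, it determines the input, and (S1) holds.

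Suppose that $x\cdot v$ is defined. Rule (7) is not used in a gap of $v$, so the proof of Proposition~\ref{prop:stack} shows that $v\in F_0$. If $v$ has at least three markers, then $p$ takes different values in its first two gaps. Consider the one in which $p=1$. The marker before it cannot have used rule (8), so it used rule (9) with $p=0$. Thus $\xi=\zero$ at the start of this gap, and each of its $N-1$ letters applies $g$. Hence $v\in F_g$.

Conversely, push a word of $F_g$ onto $\zero$. The first gap uses rule (2) and leaves $\xi=\zero$. Later gaps alternately take $\xi$ from $\zero$ to $g^{N-1}(\zero)$ and back again. So all the added requirements are met, and every marker can be pushed. The letter $o$ can always be pushed. Since $F_g$ is closed under reversal, (S2) holds and the language is $F_g$.
\end{proof}

\begin{thm}\label{thm:undecidable}
There is no algorithm that, given an automatic structure with uniqueness for a monoid of polynomial growth, decides whether the monoid satisfies a non-trivial identity.
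\end{thm}

\begin{proof}
Let $g$ be an injective counter map, and let $M_g$ be the monoid of the stack in Lemma~\ref{lem:gstack}. By Proposition~\ref{prop:automatic}, it has polynomial growth, and an automatic structure with uniqueness for it can be computed from $g$.

If $g$ does not halt, then $F_g=F_0$, and $S(F_g)$ satisfies no non-trivial identity. If $g$ halts, then $N$ is bounded over the words \eqref{eq:sparse} of $F_g$ with at least three markers. As $N\geq2^{m-1}$, there is a $k$ such that every word of $F_g$ has fewer than $k$ markers. Then $S(F_g)$ satisfies $(xy)^k=(yx)^k$, because both sides are zero unless $x$ and $y$ are powers of $o$.

By Proposition~\ref{prop:identities}, $M_g$ satisfies a non-trivial identity if and only if $g$ halts. The result follows from Lemma~\ref{lem:reversible}.
\end{proof}

The plactic monoids of finite rank are biautomatic and have finite complete presentations \cite{CGM15a}. Our construction controls only multiplication on the right, and does not provide a finite presentation. It therefore leaves the following question unanswered.

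\begin{qst}
Must a monoid of polynomial growth satisfy a non-trivial identity if it is biautomatic, or if it has a finite complete presentation?
\end{qst}

\end{document}
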